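# A short proof of the modular transformation formula for diagonal cosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Lin computed the $S$-transformation of the trace functions of a rational, $C_2$-cofinite diagonal coset vertex operator algebra. We derive his formula directly from Zhu's theorem, by comparing coefficients in a finite sum. One row and one column of the resulting matrix identity give his classification of irreducible modules, and the fusion rules follow. We also show that the transformation formula holds with no hypothesis on the coset.

## 1. Statements and previous work

Let $\mathfrak g$ be a finite-dimensional simple complex Lie algebra with root lattice $Q$ and weight lattice $P$. Normalize the invariant form so that long roots have square length $2$. For a positive integer $r$, the affine vertex operator algebra (VOA) $L_r(0)$ is rational and $C_2$-cofinite. Its irreducible modules are the $L_r(\lambda)$, $\lambda\in P_+^r$ [FZ, DLM]. Its $S$-matrix is the Kac–Peterson matrix $S^{(r)}$, which is unitary ([K, §13.8]; see also [DKR]).

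Fix positive integers $k,l$ and put $m=k+l$. Let
$$V=L_k(0)\otimes L_l(0),$$
let $U\cong L_m(0)$ be the diagonal subalgebra, and let $C$ be the commutant of $U$. Then $U\otimes C$ is a subalgebra of $V$ with the same conformal vector.

For $x=(\lambda,\mu,\nu)$ in $X=P_+^k\times P_+^l\times P_+^m$, define the $C$-module
$$M_x=\operatorname{Hom}_U\big(L_m(\nu),\,L_k(\lambda)\otimes L_l(\mu)\big).$$
In particular $M_0=C$. All $\mathfrak g$-weights of the tensor product lie in $\lambda+\mu+Q$, so $M_x=0$ unless $x$ belongs to
$$\Omega=\{(\lambda,\mu,\nu)\in X:\lambda+\mu-\nu\in Q\}.$$
For $y=(\lambda',\mu',\nu')\in X$, put
$$R_{xy}=S^{(k)}_{\lambda\lambda'}\,S^{(l)}_{\mu\mu'}\,\overline{S^{(m)}_{\nu\nu'}}.$$

The trace function of a module $M$ over a VOA of central charge $c$ is
$$Z_M(v,\tau)=\operatorname{tr}_M o(v)\,q^{L(0)-c/24},\qquad q=e^{2\pi i\tau},$$
where $o(v)$ is the degree-preserving mode of $v$. A vector is called *homogeneous* of weight $\mathrm{wt}[v]$ if it is an eigenvector, with that eigenvalue, of Zhu's grading operator
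$$L[0]=L(0)+\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}L(n).$$

The main theorem of Lin's paper is the following [L2, Theorem 5.4].

**Theorem 1.** *Suppose that $C$ is rational and $C_2$-cofinite. For $x\in\Omega$ and homogeneous $w\in C$,*
$$Z_{M_x}(w,-1/\tau)=\tau^{\mathrm{wt}[w]}\sum_{y\in\Omega}R_{xy}\,Z_{M_y}(w,\tau).$$

### Previous work

The case $w=\mathbf 1$ is due to Kac and Wakimoto [KW]. The problem is to separate the contributions of the different $U$-modules to a trace over a $V$-module. I know of three approaches.

1. Lin, following Dong–Kac–Ren [DKR], inserts a Cartan variable. This needs Krauel's transformation theorem for one-point theta functions [Kr], a proof that these functions converge, and the linear independence of affine characters over the ring of holomorphic functions [KP].
2. Krauel and Miyamoto [KM] give a subalgebra and its commutant independent modular parameters. This needs a multivariable extension of Zhu's theorem. McRae [M] uses that extension to transform the character of a $C_2$-cofinite coset.
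3. Dong, Ren and Xu [DRX, §5] prove a categorical counterpart. This needs the modular tensor categories of the VOAs and the theory of commutative algebras in them.

### What is new

We separate the $U$-modules by inserting an arbitrary vector of $U$ into the trace. Zhu's original theorem already covers such insertions, so none of the machinery in 1–3 is needed. Section 2 is the whole proof of Theorem 1. The underlying principle, that a branching matrix intertwines $S$-matrices, is classical for conformal inclusions [KW, KO]. Here it is applied to $U\otimes C\subset V$ at the level of one-point traces.

Sections 3 and 4 are supplements. Section 3 proves Lin's other main results without quantum dimensions or the global dimension formula of [L1]. Section 4 removes both hypotheses from Theorem 1. I have not found this last statement in the literature.

## 2. Proof of Theorem 1

Let $A$ be a rational, $C_2$-cofinite VOA. It has finitely many irreducible modules $A^j$, and their lowest weights $h_j$ are rational. We use two standard results [Z, DLM].

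**(Z1)** The lowest weight spaces of the $A^j$ are inequivalent finite-dimensional simple modules for Zhu's associative algebra, with $v$ acting as $o(v)$. Hence their characters $\chi_j(v)$ are linearly independent functionals on $A$.

**(Z2)** The $Z_{A^j}(v,\tau)$ converge on the upper half-plane $\mathbb H$. For each $\gamma\in SL_2(\mathbb Z)$ there is an invertible constant matrix $\sigma_A(\gamma)$ such that, for all homogeneous $v$,
$$Z_{A^j}(v,\gamma\tau)=(\gamma_{21}\tau+\gamma_{22})^{\mathrm{wt}[v]}\sum_{j'}\sigma_A(\gamma)_{jj'}\,Z_{A^{j'}}(v,\tau).$$
We write $S^A$ for the matrix attached to $\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

**Step 1. Traces factor.** For modules $M,M'$ over any two VOAs, and homogeneous vectors $u,w$ of these VOAs,
$$Z_{M\otimes M'}(u\otimes w,\tau)=Z_M(u,\tau)\,Z_{M'}(w,\tau),\qquad \mathrm{wt}[u\otimes w]=\mathrm{wt}[u]+\mathrm{wt}[w].\tag{1}$$
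Indeed, $o(u\otimes w)$ is $o(u)\otimes o(w)$ plus terms that change the degree in each factor, and those terms have trace zero. Weights add because $L[0]$ is linear in the $L(n)$. In particular, $S^V=S^{(k)}\otimes S^{(l)}$.

Write $V^p=L_k(\lambda)\otimes L_l(\mu)$ for $p=(\lambda,\mu)$, and $U^a=L_m(a)$ for $a\in P_+^m$. Then
$$V^p=\bigoplus_aU^a\otimes M_{(p,a)}.$$
Let $B_{xj}$ be the multiplicity of the irreducible $C$-module $C^j$ in $M_x$. It is finite because $V^p$ has finite-dimensional weight spaces. By (1), for $u\in U$ and $w\in C$,
$$Z_{V^p}(u\otimes w,\tau)=\sum_{a,j}B_{(p,a),j}\,f_{aj},\qquad f_{aj}=Z_{U^a}(u,\tau)\,Z_{C^j}(w,\tau).\tag{2}$$

**Step 2. The functions $f_{aj}$ of $(u,w,\tau)$ are linearly independent over $\mathbb C$.** Take constants $t_{aj}$, not all zero. Let $h$ be the least value of $h_a+h_j$ with $t_{aj}\ne0$. The coefficient of $q^{h-c_V/24}$ in $\sum t_{aj}f_{aj}$ is
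$$\sum_{h_a+h_j=h}t_{aj}\,\chi_a(u)\,\chi_j(w).$$
By (Z1) for $U$ and $C$, this is not identically zero.

**Step 3. Compare coefficients.** In (2), take $u,w$ homogeneous and replace $\tau$ by $-1/\tau$. Apply (Z2) to $V$ on the left, and to $U$ and $C$ on the right. The powers of $\tau$ cancel by (1). Expand the left side by (2) and compare the coefficients of $f_{bj'}$:
$$\sum_{p'}S^V_{pp'}\,B_{(p',b),j'}=\sum_{a,j}B_{(p,a),j}\,S^U_{ab}\,S^C_{jj'}.$$
Multiply by $\overline{S^U_{\nu b}}$ and sum over $b$. Since $S^U=S^{(m)}$ is unitary, we get
$$\boxed{RB=BS^C.}\tag{3}$$

Let $\mathbf z(\tau)$ be the column vector $(Z_{C^j}(w,\tau))_j$. The entries of $B\mathbf z(\tau)$ are the $Z_{M_x}(w,\tau)$, and
$$B\mathbf z(-1/\tau)=\tau^{\mathrm{wt}[w]}BS^C\mathbf z(\tau)=\tau^{\mathrm{wt}[w]}RB\mathbf z(\tau).$$
Since $M_y=0$ for $y\notin\Omega$, this is Theorem 1. ∎

## 3. Irreducible modules and fusion rules

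Let $P^\vee$ and $Q^\vee$ be the coweight and coroot lattices, regarded as sublattices of $P$ through the invariant form. Put $G=P^\vee/Q^\vee$, and let $W$ be the Weyl group.

The set $P_+^r$ is a system of representatives for the orbits of $W\ltimes rQ^\vee$ on $P$. For $g=\varpi+Q^\vee\in G$, let $g\lambda$ be the representative of $\lambda+r\varpi$. This is the usual spectral flow action, which is the one used in [L2].

Let $G$ act diagonally on $X$. It preserves $\Omega$, because $g\lambda\equiv\lambda+r\varpi \pmod Q$ and $k+l=m$. The stabilizer of $0$ is trivial.

**Theorem 2.** *Suppose that $C$ is rational and $C_2$-cofinite.*

1. *We have $M_{gx}\cong M_x$ for all $g$ and $x$, and every irreducible $C$-module occurs in some $M_x$.*
2. *If $x\in\Omega$ has trivial stabilizer, then $M_x$ is irreducible and occurs in no $M_y$ with $y\notin Gx$.*
3. *If $G$ acts freely on $\Omega$, then the $M_x$, $[x]\in\Omega/G$, form a complete list of inequivalent irreducible $C$-modules, and*
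$$S^C_{[x][y]}=|G|\,R_{xy},\qquad N_{[x][y]}^{[z]}=\sum_{g\in G}\mathcal N_{xy}^{gz}.$$
*Here $N$ denotes the fusion rules of $C$, and $\mathcal N_{xy}^z$ is the product of the three affine fusion coefficients at levels $k,l,m$.*

Since $|G|=|P/Q|$, this contains Theorem 4.8 and Corollary 5.6 of [L2]. For $\mathfrak g=E_8$ the group $G$ is trivial, so $N=\mathcal N$. When also $l=2$, the hypothesis on $C$ holds by [L1, Theorem 3.10], and we recover Theorem 6.4 of [L2]. Related results for conformal nets and for categories are in [X] and [DRX].

### Standard inputs

**(K)** The matrix $S^{(r)}$ is symmetric, $S^{(r)}_{0\mu}>0$, and
$$S^{(r)}_{g\lambda,\mu}=e^{-2\pi i(\varpi,\mu)}S^{(r)}_{\lambda\mu}\qquad(g=\varpi+Q^\vee).$$
See [K, §13.8] and [DMS, §14.6].

Thus $R$ is symmetric and unitary, and $R_{0y}>0$. Since $P^\vee$ is the dual lattice of $Q$,
$$R_{gx,y}=R_{xy}\quad(y\in\Omega),\qquad\qquad \sum_{g\in G}R_{gx,y}=0\quad(y\notin\Omega).\tag{4}$$

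**(H)** Let $A=A^0$ be a simple, self-dual, rational, $C_2$-cofinite VOA of CFT type. By Huang [H], its $S$-matrix is symmetric, every $S_{0j}$ is nonzero, and
$$N_{j_1j_2}^{j_3}=\sum_j S_{j_1j}\,S_{j_2j}\,(S^{-1})_{j_3j}\big/S_{0j}.$$

This applies to the $L_r(0)$, and also to $C$. Indeed, $C$ inherits CFT type from $V$. It is simple because it is completely reducible and generated by $C_0=\mathbb C\mathbf 1$. Finally, $C_1=(\mathfrak g\oplus\mathfrak g)^{\mathfrak g}=0$, so $C$ is self-dual by Li's criterion $L(1)C_1=0$ [Li].

We also need to know where the vacuum module can occur. The following lemma goes back to [KW]. We include a proof.

**Lemma.** *If $M_x$ has a nonzero vector of conformal weight $0$, then $x\in G\cdot0$.*

*Proof.* Let $\rho$ be the Weyl vector and $h^\vee$ the dual Coxeter number. The lowest weight of $L_r(\lambda)$ is
$$\Delta_r(\lambda)=\frac{(\lambda,\lambda+2\rho)}{2(r+h^\vee)}.$$
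Write $x=(\lambda,\mu,\nu)$. A nonzero vector of weight $0$ in $M_x$ corresponds to a diagonal highest weight vector of $\mathfrak g$-weight $\nu$ in $L_k(\lambda)\otimes L_l(\mu)$, lying in a degree $n\geq 0$ with
$$\Delta_k(\lambda)+\Delta_l(\mu)+n=\Delta_m(\nu).\tag{5}$$

Its affine weight is $\Lambda'=\nu+m\Lambda_0-n\delta$. The top weight of the tensor product is $\Lambda=\lambda+\mu+m\Lambda_0$. Both are dominant, and $\Lambda-\Lambda'$ is a sum of affine simple roots. With $\hat\rho=\rho+h^\vee\Lambda_0$, it follows that
$$2(m+h^\vee)\big(\Delta_m(\lambda+\mu)+n-\Delta_m(\nu)\big)=(\Lambda-\Lambda',\Lambda+\Lambda'+2\hat\rho)\ge0,\tag{6}$$
with equality only if $\Lambda'=\Lambda$.

Next, the identity $\sum_{\alpha>0}(\lambda,\alpha)^2=h^\vee|\lambda|^2$ gives, for $\lambda\in P_+^r$,
$$\varepsilon_r(\lambda):=2\Delta_r(\lambda)-\frac{|\lambda|^2}{r}=\sum_{\alpha>0}\frac{(\lambda,\alpha)\big(r-(\lambda,\alpha)\big)}{r(r+h^\vee)}.$$
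Every summand is nonnegative. Direct expansion gives
$$\begin{aligned}2(m+h^\vee)\big(\Delta_k(\lambda)+\Delta_l(\mu)-\Delta_m(\lambda+\mu)\big)&=2l\Delta_k(\lambda)+2k\Delta_l(\mu)-2(\lambda,\mu)\\&=kl\Big|\frac\lambda k-\frac\mu l\Big|^2+l\,\varepsilon_k(\lambda)+k\,\varepsilon_l(\mu).\end{aligned}\tag{7}$$

By (5), the nonnegative quantities (6) and (7) add up to zero. Hence $\nu=\lambda+\mu$, $\lambda/k=\mu/l=:\varpi$, and $(\varpi,\alpha)\in\{0,1\}$ for every positive root $\alpha$. So $\varpi\in P^\vee$ and $x=(k\varpi,l\varpi,m\varpi)\in G\cdot0$. ∎

### Proof of Theorem 2

The rows of $B$ outside $\Omega$ vanish. By (4), rows $x$ and $gx$ of $RB$ therefore agree. By (3), the same holds for $B=RB(S^C)^{-1}$. Thus $M_{gx}\cong M_x$. (For characters, this is the familiar field identification argument [Ge].)

Take $C^0=C$. Since $M_0=C$, the preceding paragraph and the Lemma give
$$B_{0j}=\delta_{0j},\qquad B_{y0}=\begin{cases}1&y\in G\cdot0,\\0&\text{otherwise.}\end{cases}$$
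Row $0$ and column $0$ of (3) now read
$$S^C_{0j}=\sum_yR_{0y}B_{yj},\qquad\quad \sum_jB_{xj}S^C_{j0}=\sum_{g}R_{x,g0}=|G|\,R_{0x}\quad(x\in\Omega).$$
Since $S^C_{0j}\ne0$, the first equation shows that each $C^j$ occurs in some $M_y$. This proves part 1.

Substitute the first equation into the second, using the symmetry of $S^C$:
$$\sum_y\dim\operatorname{Hom}_C(M_x,M_y)\,R_{0y}=|G|\,R_{0x}\qquad(x\in\Omega).\tag{8}$$
All $R_{0y}$ are positive, and in particular $M_x\ne0$. If $x$ has trivial stabilizer, the terms with $y\in Gx$ already contribute $|G|\,R_{0x}\dim\operatorname{End}_C(M_x)$. So $\dim\operatorname{End}_C(M_x)=1$ and all other terms vanish. This proves part 2.

If the action is free, parts 1 and 2 give the classification, and $B_{x,[y]}=\delta_{[x],[y]}$. From $BS^C=RB$ and $B(S^C)^{-1}=\overline RB$ we obtain
$$S^C_{[x][y]}=|G|\,R_{xy},\qquad (S^C)^{-1}_{[x][y]}=|G|\,\overline{R_{xy}}.$$
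By (H) and (4),
$$N_{[x][y]}^{[z]}=|G|\sum_{s\in\Omega}\frac{R_{xs}R_{ys}\overline{R_{zs}}}{R_{0s}}=\sum_{g\in G}\ \sum_{s\in X}\frac{R_{xs}R_{ys}\overline{R_{gz,s}}}{R_{0s}}.$$
The inner sum factors into three affine Verlinde sums. The third is complex conjugated, which has no effect because it is an integer. The inner sum is therefore $\mathcal N_{xy}^{gz}$. ∎

## 4. Removing the hypotheses on the coset

**Theorem 3.** *Let $U,C,V$ be any VOAs of CFT type such that $U\otimes C$ is a subalgebra of $V$ with the same conformal vector. Assume that $U$ and $V$ are rational and $C_2$-cofinite, with irreducible modules $U^a$ and $V^p$. Put $M_{(p,a)}=\operatorname{Hom}_U(U^a,V^p)$. For homogeneous $w\in C$, the entries of the matrix*
$$\mathcal Z(\tau)=\big(Z_{M_{(p,a)}}(w,\tau)\big)_{p,a}$$
*converge to holomorphic functions on $\mathbb H$. For every $\gamma\in SL_2(\mathbb Z)$,*
$$\mathcal Z(\gamma\tau)=(\gamma_{21}\tau+\gamma_{22})^{\mathrm{wt}[w]}\,\sigma_V(\gamma)\,\mathcal Z(\tau)\,\sigma_U(\gamma)^{-1}.$$
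*In particular, the formula of Theorem 1 holds for all $\mathfrak g,k,l$, with no assumption on $C$.*

*Proof.* We write $\mathcal Z$ as a quotient of two matrices to which Zhu's theorem applies.

*Independence at a point.* Fix $\tau_0\in\mathbb H$. We claim that the functionals $Z_{U^a}(\,\cdot\,,\tau_0)$ on $U$ are linearly independent. This is known (see [GL] for a more general result), and the proof is short. Any constant linear combination $f$ of the $Z_{U^a}$ satisfies Zhu's recursion ([Z]; [DLM, (5.8)]):
$$q\frac{d}{dq}f(u,\tau)=f(L[-2]u,\tau)-\sum_{s\ge1}E_{2s}(\tau)\,f(L[2s-2]u,\tau).$$
Here the $L[n]$ are Zhu's square-bracket Virasoro operators, the $E_{2s}$ are suitably normalized Eisenstein series, and the sum is finite. Suppose $f(u,\tau_0)=0$ for all $u$. By induction on the order, all derivatives of all $f(u,\cdot)$ vanish at $\tau_0$, so $f=0$. Taking the lowest power of $q$ and using (Z1), as in Step 2, shows that the combination is trivial.

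We may therefore choose homogeneous $u_b\in U$ such that the square matrix
$$\Phi(\tau)=\big(Z_{U^a}(u_b,\tau)\big)_{a,b}$$
is invertible at $\tau_0$. Put $F(\tau)=\big(Z_{V^p}(u_b\otimes w,\tau)\big)_{p,b}$.

Since $U$ is rational, $V^p=\bigoplus_aU^a\otimes M_{(p,a)}$. So $M_{(p,a)}$ has finite-dimensional weight spaces, with weights in $h_p-h_a+\mathbb Z_{\ge0}$. By (1), we have the identity of formal $q$-series
$$F=\mathcal Z\,\Phi.\tag{9}$$

*Convergence.* Write
$$F_{pb}=q^{h_p-c_V/24}F^\circ_{pb},\qquad \Phi_{ab}=q^{h_a-c_U/24}\Phi^\circ_{ab},\qquad \mathcal Z_{pa}=q^{h_p-h_a-c_C/24}\mathcal Z^\circ_{pa}.$$
Then $F^\circ=\mathcal Z^\circ\Phi^\circ$ over $\mathbb C[[q]]$. By (Z2), $F^\circ$ and $\Phi^\circ$ converge for $|q|<1$. Also $\det\Phi^\circ\ne0$ at $q_0=e^{2\pi i\tau_0}$.

Hence the power series $\mathcal Z^\circ$ is the Laurent expansion at $0$ of $F^\circ(\Phi^\circ)^{-1}$, a meromorphic function on the unit disc that is regular at $0$ and at $q_0$. This function is determined by $\mathcal Z^\circ$, so it does not depend on $\tau_0$ or on the $u_b$. Since $\tau_0$ was arbitrary, it has no poles. Its Taylor series $\mathcal Z^\circ$ therefore converges on the whole disc.

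*Transformation.* Put $J=\gamma_{21}\tau_0+\gamma_{22}$ and $D=\operatorname{diag}(J^{\mathrm{wt}[u_b]})$. By (Z2) for $V$ and $U$,
$$F(\gamma\tau_0)=J^{\mathrm{wt}[w]}\sigma_V(\gamma)F(\tau_0)D,\qquad \Phi(\gamma\tau_0)=\sigma_U(\gamma)\Phi(\tau_0)D.$$
By (9),
$$\mathcal Z(\gamma\tau_0)=F(\gamma\tau_0)\,\Phi(\gamma\tau_0)^{-1}=J^{\mathrm{wt}[w]}\,\sigma_V(\gamma)\,\mathcal Z(\tau_0)\,\sigma_U(\gamma)^{-1}.$$
For the diagonal coset, take $\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and use the unitarity of $S^{(m)}$. ∎
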